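# Partial formality of compact group actions, by reduction modulo characteristic classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Papadima and Suciu proved that a manifold with an almost free action of a compact connected Lie group is $q$-formal, with an explicit finite model, if the orbit space is sufficiently formal and the characteristic classes form a $q$-regular sequence. We give a one-page proof, which reduces a single homomorphism modulo an ideal. It also removes one of their hypotheses. We then prove their main application, the $(n-1)$-formality of compact Sasakian $(2n+1)$-manifolds, from textbook facts.

## 1. Introduction

We work over a field $\mathbb F$ of characteristic zero and fix $0\le q\le\infty$. Every commutative differential graded algebra (cdga) is non-negatively graded and has $H^0=\mathbb F$. Sullivan's cdga of a space $X$ is $\Omega(X)$. A graded algebra is regarded as a cdga with $d=0$.

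A *$q$-equivalence* is a cdga map that is bijective on $H^i$ for $i\le q$ and injective on $H^{q+1}$. We write $A\simeq_q A'$ if a zigzag of such maps joins $A$ to $A'$. We call $A$ *$q$-formal* if $A\simeq_q H(A)$, and call $X$ $q$-formal if $\Omega(X)$ is.

For a graded algebra $R$, put $R^{\le q+1}=R/R^{>q+1}$. The projection $R\to R^{\le q+1}$ is a $q$-equivalence. Elements $e_1,\dots,e_r\in R$ of positive even degrees form a *$q$-regular sequence* if multiplication by $e_j$ on $R/(e_1,\dots,e_{j-1})$ is injective in degrees $\le q+2-|e_j|$, for each $j$. We abbreviate the ideal $(e_1,\dots,e_r)$ to $(e)$.

### The theorems

Let a compact connected Lie group $K$ act smoothly, with finite isotropy groups, on a closed connected manifold $M$. The orbit space $N=M/K$ has finite-dimensional cohomology. The projection from the Borel construction $M_K$ to $N$ identifies $H(N)$ with $H(M_K)$.

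Write $H(BK)=\mathbb F[x_1,\dots,x_r]$. The images $e_j\in H(N)$ of the $x_j$ are the *characteristic classes* of the action. They are the transgressions of the exterior generators of $H(K)$.

**Theorem A.** *If $N$ is $q$-formal and $e_1,\dots,e_r$ is a $q$-regular sequence in $H(N)$, then*
$$\Omega(M)\simeq_q H(N)/(e).$$
*Thus $H(N)/(e)$ is a finite $q$-model for $M$, and $M$ is $q$-formal.*

This contains the main theorem of Papadima and Suciu [PS, Theorems 1.3 and 4.7]. They assume that $N$ is $k$-formal for some $k\ge\max(q,|e_1|,\dots,|e_r|)$. For example, when $K=U(r)$ they need $N$ to be $2r$-formal even for $q=1$.

Their main application is the following [PS, Theorems 1.6, 6.6 and 6.7].

**Theorem B.** *A compact connected Sasakian manifold $M^{2n+1}$, $n\ge1$, is $(n-1)$-formal over every field of characteristic zero. If the structure is quasi-regular, with quotient $N=M/S^1$ and Kähler class $h\in H^2(N;\mathbb Q)$, then $\Omega(M)\simeq_{n-1}H(N)/(h)$ over every such field.*

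The results of [PS] on realization of models, Malcev Lie algebras, representation varieties and jump loci are separate, and we do not treat them.

### Earlier proofs

The only earlier proof of the main theorem that I know is the one in [PS]; see also the survey [S1, §14]. It models $M$ by a Hirsch extension of $\Omega(N)$. It then carries that extension, one arrow at a time, along a zigzag from $\Omega(N)$ to $H(N)$.

For Theorem B, [PS] also quotes the existence of quasi-regular structures, Hard Lefschetz for the quotient orbifold, Tievsky's model [Ti], and descent of partial formality [SW]. The recent treatment in [S2, Corollary 23.3] again uses a Hirsch extension of the cohomology of a Kähler orbifold. Kasuya [Ka] treats $1$-formality for $n\ge2$ by mixed Hodge theory.

### What is new

We view $M$ as the fibre of $M_K\to BK$. Its model is then a *quotient* $B/(x)$ of a model $B$ of $N$. Partial formality gives one homomorphism from $B$ to its truncated cohomology, and we reduce that homomorphism modulo $(x)$.

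| Step in [PS] | Here |
|---|---|
| Allday–Halperin model over $N$ (Theorem 4.1, quoted) | Textbook model of a fibre over a simply connected base |
| Normalization of the zigzag (quoted from [Ma]) | Lemma 1, proved directly |
| Independence of cocycle representatives (Lemma 2.1, quoted) | Not needed |
| Transport of Hirsch extensions along zigzags (Lemma 2.2) | Not needed |
| Induction on the Koszul complex (Theorem 4.4) | Lemma 2 |

The transport step is the source of the hypothesis $k\ge|e_j|$, so that hypothesis disappears. Lemma 1 is a version of [Ma, Proposition 3.1] for the whole Sullivan model, and Lemma 2 uses the classical induction on a regular sequence.

Section 2 is the complete proof of Theorem A. Sections 3 and 4 prove Theorem B without quoting any of the four results listed above. The ideas borrowed there are credited in place.

### Standard facts

We use two facts from rational homotopy theory.

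**(F1) Minimal models** ([FHT, §§12, 14], [Mo, §5]). Every cdga has a minimal model $\bigwedge V$, and every Sullivan algebra admits a quasi-isomorphism to its minimal model. The sub-cdga $\bigwedge V^{\le q}$ generated in degrees $\le q$ is the $q$-minimal model. If $\bigwedge V\simeq_q A$, there is a $q$-equivalence $\bigwedge V^{\le q}\to A$.

**(F2) The model of a fibre** ([FHT, §15(a)]). Let $F\to X\to Y$ be a fibration of path-connected spaces, where $Y$ is simply connected with finite Betti numbers. Let $S\to\Omega(Y)$ be a Sullivan model. Then $S\to\Omega(X)$ extends to a Sullivan model $B=S\otimes\bigwedge W\to\Omega(X)$, which induces a quasi-isomorphism $B/(S^+)\to\Omega(F)$.

For Theorem B we also use the Kähler identities, the Hodge theorem for self-adjoint elliptic operators on a closed manifold [We, Chapters IV–V], and the de Rham comparison theorems.

## 2. Proof of Theorem A

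A **class map** on a cdga $B$ is a homomorphism of graded algebras
$$c\colon B\to H(B)^{\le q+1}$$
that sends every cocycle to its class. It kills coboundaries, so it is a cdga map, and it is a $q$-equivalence. Class maps pull back along quasi-isomorphisms.

**Lemma 1.** *Let $B$ be a Sullivan algebra with $B\simeq_q R$ for some graded algebra $R$. Then $B$ has a class map. In particular, $B$ is $q$-formal.*

*Proof.* By (F1) we may assume that $B$ is minimal. Let $j\colon B'\hookrightarrow B$ be the subalgebra generated in degrees $\le q$, and choose a $q$-equivalence $f\colon B'\to R$.

Work modulo degrees $>q+1$. The map $f^*\colon H(B')\to R$ is injective. Its image is a subalgebra containing all elements of degree $\le q$, so it contains $f(B')$. Hence
$$c=j^*(f^*)^{-1}f\colon B'\to H(B)^{\le q+1}$$
is a well-defined homomorphism that sends cocycles to their classes.

Since $B'$ and $B$ agree in degrees $\le q$, it remains to extend $c$ to $B^{q+1}$. In that degree, $c$ and the map $z\mapsto[z]$ on cocycles of $B$ agree wherever both are defined. Take any common linear extension. It is multiplicative, because two elements of positive degree and total degree $\le q+1$ both lie in $B'$. ∎

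**Lemma 2.** *Let $B$ be a cdga with a class map $c$, and put $H=H(B)$. Let $x_1,\dots,x_r$ be cocycles of positive even degrees that form a regular sequence in $B$. Suppose their classes $e_1,\dots,e_r$ form a $q$-regular sequence in $H$. Then both maps*
$$H/(e)\longrightarrow H\big(B/(x)\big)\longrightarrow \big(H/(e)\big)^{\le q+1},$$
*induced by the projection and by $c$, are bijective in degrees $\le q+1$. Hence $B/(x)\simeq_q H/(e)$.*

*Proof.* Since $c(x_j)=e_j$, the map $c$ reduces to a cdga map $B/(x)\to(H/(e))^{\le q+1}$. The displayed composite is the truncation. So it suffices to show that the first map is bijective in degrees $\le q+1$ and injective in degree $q+2$. We use induction on $r$, the case $r=0$ being trivial.

Put $C=B/(x_1,\dots,x_{r-1})$, $R=H/(e_1,\dots,e_{r-1})$ and $m=|x_r|\ge2$. By induction, $R^i=H^i(C)$ for $i\le q+1$, and $R^{q+2}\subseteq H^{q+2}(C)$. Multiplication by $x_r$ is injective on $C$, so there is an exact sequence
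$$H^{i-m}(C)\xrightarrow{\,e_r\,}H^i(C)\longrightarrow H^i(C/x_rC)\longrightarrow H^{i+1-m}(C)\xrightarrow{\,e_r\,}H^{i+1}(C).$$

For $i\le q+2$ the first term is $R^{i-m}$. Thus $R^i\to H^i(C/x_rC)$ has kernel $e_rR^{i-m}$.

For $i\le q+1$ the last arrow is $e_r\colon R^{i+1-m}\to R^{i+1}\subseteq H^{i+1}(C)$, which is injective by $q$-regularity. Thus $R^i\to H^i(C/x_rC)$ is onto. ∎

**Proof of Theorem A.** Since $K$ is connected, $BK$ is simply connected, with Sullivan model $\mathbb F[x_1,\dots,x_r]$. Apply (F2) to $M\to M_K\to BK$. This gives a Sullivan model
$$B=\mathbb F[x_1,\dots,x_r]\otimes\textstyle\bigwedge W$$
of $M_K$ such that $[x_j]=e_j$ and $B/(x)$ is a model of $M$.

As $B$ is weakly equivalent to $\Omega(N)$, it has a class map by Lemma 1. The $x_j$ are polynomial variables of $B$, so they form a regular sequence. Lemma 2 gives $\Omega(M)\simeq_q H(N)/(e)$, and $M$ is $q$-formal by Lemma 1. ∎

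The algebraic form of the theorem, [PS, Theorem 1.2], is the case $d_C=0$ of the following corollary.

**Corollary 3.** *Let $C$ be a cdga with a class map $c$. Let $z_1,\dots,z_r$ be cocycles of positive even degrees whose classes $e_j$ form a $q$-regular sequence. Put $E=C\otimes\bigwedge(t_1,\dots,t_r)$, with $dt_j=z_j$. Then the map*
$$E\to \big(H(C)/(e)\big)^{\le q+1}$$
*given by $c$ on $C$ and by $t_j\mapsto0$ is bijective on cohomology in degrees $\le q+1$. Hence $E\simeq_q H(C)/(e)$.*

*Proof.* Let $B=C\otimes\bigwedge(t_1,u_1,\dots,t_r,u_r)$, with $dt_j=u_j$. Pull $c$ back along the quasi-isomorphism $B\to C$ that kills all $t_j$ and $u_j$. The cocycles $x_j=z_j-u_j$ are polynomial variables of $B$ with classes $e_j$, and $B/(x)=E$. Apply Lemma 2. ∎

## 3. Sasakian manifolds over $\mathbb R$

We use the $d^c$-argument of Deligne, Griffiths, Morgan and Sullivan [DGMS], which also underlies Tievsky's model. The Hodge theory of basic forms that it needs is a special case of [EK]. We derive it from the ordinary Hodge theorem by extending the basic Laplacian to an elliptic operator, a device also used in [GNT].

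Let $M^{2n+1}$ be compact, connected and Sasakian, with contact form $\eta$ and Reeb field $\xi$. Put $\omega=d\eta$. Then $\xi$ is a unit Killing field dual to $\eta$. The local Riemannian quotients by its flow are Kähler, with Kähler form a fixed nonzero multiple of $\omega$ [BG]. The orbits need not be closed.

A form is *horizontal* if contraction with $\xi$ kills it, and *basic* if it is also invariant under the flow. Let $\mathcal A$ be the cdga of basic forms. The invariant forms are the orthogonal sum $\mathcal A\oplus\eta\mathcal A$. Their inclusion in $\Omega_{\rm dR}(M)$ is a quasi-isomorphism, by averaging over the closure of the flow, which is a torus of isometries.

The local Kähler quotients give operators $d$, $d^c$, their codifferentials $\delta$, $\delta^c$, and $L=\omega\wedge{}$ on $\mathcal A$. The Kähler identities are local, so
$$\Delta:=d\delta+\delta d=d^c\delta^c+\delta^cd^c,\qquad dd^c=-d^cd,\qquad \delta d^c=-d^c\delta,\qquad L\Delta=\Delta L.$$
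For basic $\gamma$ of degree $2n-1$, Stokes' theorem gives $\int_M\eta\wedge d\gamma=\int_M\omega\wedge\gamma=0$. Integration by parts therefore shows that $\delta$ and $\delta^c$ are the $L^2$-adjoints of $d$ and $d^c$ on $\mathcal A$. In particular, $d$ and $d^c$ vanish on $\mathcal H=\ker\Delta$.

**Step 1: Hodge decomposition.** For basic $\alpha,\beta$ we have $d(\alpha+\eta\beta)=d\alpha+L\beta-\eta\,d\beta$. The codifferential $d^*$ of $M$ preserves invariant forms, so taking adjoints gives
$$d^*\alpha=\delta\alpha+\eta L^*\alpha,$$
where $L^*$ is the pointwise adjoint of $L$. Let $\Delta_M$ be the Laplacian of $M$ and $P$ the orthogonal projection onto horizontal forms. These two formulas give $P\Delta_M\alpha=\Delta\alpha+LL^*\alpha$.

Thus $\Delta$ is the restriction to $\mathcal A$ of the operator $P\Delta_M-LL^*$ on horizontal forms. This operator is self-adjoint, and it is elliptic because it has the scalar symbol of $\Delta_M$. It commutes with the flow, so its harmonic projection $\pi$ and Green operator $G$ preserve $\mathcal A$. Hence
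$$\mathcal A=\mathcal H\oplus\Delta\mathcal A,\qquad 1-\pi=\Delta G=G\Delta.$$
Consequently, every operator on $\mathcal A$ that commutes with $\Delta$ commutes with $\pi$ and $G$.

**Step 2: a class map.** Let $Z=\ker d^c\subseteq\mathcal A$. This sub-cdga contains $\omega$ and $\mathcal H$, and is preserved by $\delta G$. The identity $1-\pi=d(\delta G)+(\delta G)d$ shows that the inclusions of complexes $\mathcal H\subseteq Z\subseteq\mathcal A$ are quasi-isomorphisms. It also shows that
$$c(z)=[\pi z]$$
sends each cocycle of $Z$ to its class.

For $z\in Z$, the element $z-\pi z=d^c\delta^cGz$ lies in $d^c\mathcal A$. This is an ideal of $Z$ on which $\pi$ vanishes. Therefore $c(zz')=c(\pi z\cdot\pi z')=c(z)c(z')$, and $c$ is a class map for every $q$.

**Step 3: the model.** The operator $L$ preserves $\mathcal H$ and is pointwise injective in degrees $\le n-1$. So $[\omega]$ is $(n-1)$-regular in $H(Z)=H(\mathcal A)$. Consider the cdga maps
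$$\Omega_{\rm dR}(M)\hookleftarrow Z\oplus\eta Z\longrightarrow H(\mathcal A)/([\omega]),\qquad \alpha+\eta\beta\longmapsto[\pi\alpha].\tag{1}$$
The left map is a quasi-isomorphism, because $(\mathcal A\oplus\eta\mathcal A)/(Z\oplus\eta Z)$ is an extension of two shifted copies of the acyclic complex $\mathcal A/Z$. The right map is bijective on cohomology in degrees $\le n$, by Corollary 3. Hence $M$ is $(n-1)$-formal over $\mathbb R$.

## 4. Change of field

The next lemma is known when the Betti numbers are finite [SW], which is all we need. We include a short proof. It is an infinitesimal form of Sullivan's criterion by grading automorphisms [Su, §12]. Compare the Euler derivation in [Man] and the linear retractions in [MSZ].

**Lemma 4.** *Let $A$ be a cdga over $\mathbb Q$. If $A\otimes\mathbb R$ is $q$-formal, then so is $A$.*

*Proof.* Let $B$ be the $q$-minimal model of $A$. It suffices to find a class map on $B$, since then
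$$A\leftarrow B\to H(B)^{\le q+1}\to H(A)^{\le q+1}$$
are $q$-equivalences. By Lemma 1, $B\otimes\mathbb R$ has a class map $c$. Well-order the generators of $B$ so that degrees do not decrease and each $dv$ involves only earlier generators.

*A real derivation.* We construct a degree-zero derivation $D$ of $B\otimes\mathbb R$ with $Dd=dD$ and $c(Db)=|b|\,c(b)$. It suffices to arrange both identities on generators.

Suppose $D$ is defined on the generators before $v$. Then $Ddv$ is a cocycle of degree $\le q+1$, with class $c(Ddv)=(|v|+1)c(dv)=0$. Write $Ddv=dw$. Add a cocycle to $w$ so that $c(w)=|v|\,c(v)$, and put $Dv=w$. The resulting derivation acts on $H^i$ as multiplication by $i$, for $i\le q+1$.

*A rational derivation.* Choose a $\mathbb Q$-linear map $\lambda\colon\mathbb R\to\mathbb Q$ with $\lambda(1)=1$. Then $1\otimes\lambda\colon B\otimes\mathbb R\to B$ is a $B$-linear chain retraction. Replace $D$ by $(1\otimes\lambda)D|_B$. This is a derivation of $B$ that commutes with $d$ and acts as $i$ on $H^i(B)$ for $i\le q+1$.

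*A rational class map.* Let $B^i_a\subseteq B^i$ be the generalized eigenspace of $D$ for the integer $a$. Eigenvalues add under multiplication, so $T=\bigoplus_i\bigoplus_{a\ge i}B^i_a$ is a subalgebra. We claim that $T=B$.

Let $v$ be a generator of degree $i$, and suppose all earlier generators lie in $T$. Then $p(D)dv=0$ for a monic polynomial $p$ whose roots are integers $>i$. So $p(D)v$ is a cocycle, and $(D-i)p(D)v$ is a coboundary. By minimality, this coboundary is a polynomial in generators of degree $<i$, so it lies in $T$. Thus $v$ is killed by a monic polynomial in $D$ whose roots are integers $\ge i$. Hence $v\in T$, which proves the claim.

For $b\in B^i$, let $b_0$ be its component in $B^i_i$. The map $b\mapsto b_0$ is multiplicative, and $db_0\in B^{i+1}_i=0$. If $b$ is a cocycle and $i\le q+1$, its other components are exact, because $D$ acts as $i$ on $H^i(B)$. So $b\mapsto[b_0]$ is a class map. ∎

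**Proof of Theorem B.** The cdga $\Omega(M;\mathbb Q)\otimes\mathbb R$ is weakly equivalent to $\Omega_{\rm dR}(M)$ [FHT, §11]. By Section 3 and Lemma 4, $M$ is $(n-1)$-formal over $\mathbb Q$. By extension of scalars, it is so over $\mathbb F$.

In the quasi-regular case, the de Rham theorem for the quotient identifies $H(N;\mathbb R)$ with $H(\mathcal A)$, and $h$ with a nonzero multiple of $[\omega]$ [BG, Chapter 7]. By (1), pullback $H(N)/(h)\to H(M)$ is bijective in degrees $\le n$ over $\mathbb R$. This map is defined over $\mathbb Q$, so the same holds over $\mathbb F$. Therefore
$$\Omega(M)\simeq_{n-1}H(M)^{\le n}\cong\big(H(N)/(h)\big)^{\le n}\simeq_{n-1}H(N)/(h).\qquad∎$$
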